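\documentclass{amsart}
\usepackage{palatino}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\newcommand{\rr}{\overline{\mathcal{R}}}
\newcommand{\MP}{\mathcal{MP}}
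\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ram}{\mathrm{ram}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The non-abelian Brill-Noether divisor via heptagonal curves]
{The non-abelian Brill-Noether divisor on $\mm_{13}$ via a pencil of heptagonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Farkas, Jensen and Payne that a general curve of genus $13$ has three stable rank $2$ bundles with canonical determinant and eight sections, and that the divisor along which they collide has slope less than $6+\frac{10}{13}$. The slope is read off from a single pencil of curves, on an intersection of four quadrics in $\PP^6$, which misses the divisor. It equals $\frac{27}{4}$, and this corrects the value $\frac{4109}{610}$ given by those authors. We also find the $\lambda$ and $\delta_0$-coefficients of the divisor and recover from them that $\rr_{13}$ is of general type.
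\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the birational geometry of $\mm_g$ is governed by slopes. If $D$ is the closure of an effective divisor on $\cM_g$ and $[D]=a\lambda-\sum_i b_i\delta_i$, its \emph{slope} is $s(D):=a/\min_i b_i$. The Brill-Noether divisors of \cite{HM, EH} have slope $6+\frac{12}{g+1}$, which Harris and Morrison \cite{HMo} conjectured to be the minimum. After this was disproved in \cite{FP}, it was asked in \cite{CFM} whether $6+\frac{10}{g}$ is a lower bound. Farkas, Jensen and Payne \cite{FJP} found a counterexample in the rank two Brill-Noether theory of curves of genus $13$.

For a smooth curve $X$ of genus $13$, write $SU_X(2,\omega,8)$ for the locus of semistable rank $2$ bundles $E$ with $\det E\cong\omega_X$ and $h^0(E)\geq 8$. Its expected dimension is zero \cite{BF, Mu2}, and its infinitesimal structure is controlled by the \emph{Mukai-Petri map}
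\[
\mu_E\colon \Sym^2H^0(X,E)\longrightarrow H^0(X,\Sym^2E).
\]
The \emph{non-abelian Brill-Noether divisor} $\MP_{13}$ is the divisorial part of the locus of curves $[X]\in\cM_{13}$ for which $\mu_E$ fails to be an isomorphism for some $E\in SU_X(2,\omega,8)$.

\begin{theorem}\label{thm:main}
For a general curve $X$ of genus $13$, the locus $SU_X(2,\omega,8)$ consists of exactly three bundles, and these are stable. The divisor $\MP_{13}$ is nonempty. Its closure in $\mm_{13}$, as well as that of each of its components, has slope
\[
\frac{27}{4}=6.75<6+\frac{10}{13}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{FJP} with one change. \emph{The slope stated there is $\frac{4109}{610}$, and that value is incorrect.} As Theorem \ref{thm:main} applies to each component, the discrepancy is not a matter of multiplicities. One can see independently of this paper that a correction is needed: the class obtained in \cite[\S 7.3]{FJP} is $\frac{1}{143}(8218\lambda-1220\delta_0)$, whereas the class of a divisor on the moduli stack has integer coefficients. That class is deduced from \cite[Theorems 1.4 and 1.7]{FJP}. We have not isolated the step responsible, and nothing here bears on the proof of the Strong Maximal Rank Conjecture given in that paper.

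\subsection{The class of $\MP_{13}$ and the Prym moduli space}
As in \cite{FJP}, we give $\MP_{13}$ the multiplicities it acquires as the push-forward of the divisor $\det\mu_E=0$ on the space of pairs $[X,E]$. A second test curve, not needed for Theorem \ref{thm:main}, gives the following.

\begin{theorem}\label{thm:class}
One has $[\overline{\MP}_{13}]=54\lambda-8\delta_0-\cdots\in CH^1(\mm_{13})$.
\end{theorem}

The proof of \cite[Theorem 1.2]{FJP} depends on the numbers that we correct. We check that the result survives.

\begin{theorem}\label{thm:prym}
The moduli space $\rr_{13}$ of Prym curves of genus $13$ is of general type.
\end{theorem}

\subsection{A pencil disjoint from $\MP_{13}$}
Projecting a general canonical curve of genus $10$ from three of its points $z_1,z_2,z_3$ gives a curve $R\subseteq\PP^6$, which lies on a smooth intersection $Y$ of four quadrics. On $Y$ it moves in a pencil with base points $z_1,z_2,z_3$, and the Serre construction attaches a rank $2$ bundle on $Y$ to each base point. The curves residual to $R$ in quadric sections of $Y$ have genus $13$ and carry a $\mathfrak g^1_7$. We show that on \emph{every} integral such curve the restrictions of the three bundles are distinct and make up the whole Brill-Noether locus. A general pencil $B$ of these curves therefore misses the closure of $\MP_{13}$. Since $B\cdot\lambda=20$ and $B\cdot\delta_0=135$, the slope is $\frac{135}{20}$.

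\subsection{Relation to earlier work}
The argument of \cite{FJP} combines a tropical proof of the Strong Maximal Rank Conjecture, a virtual class on a space of limit linear series, a \emph{Macaulay2} example, intersection numbers on a Hecke correspondence, and the class of the resonance divisor. We need none of these. Apart from standard foundations, Theorem \ref{thm:main} uses Teixidor's theorem \cite{Te}, in genus $10$ only, and the inequalities of \cite{FP} between boundary coefficients. Both are also used in \cite{FJP}. The analogous count and class in genus $16$ have recently been obtained in \cite{FV} and \cite{Fa}.

Several of our ingredients are borrowed. Linkage by quadrics in $\PP^6$ was used by Verra \cite{Ve}, and the link between genus $10$ and genus $13$ is due to Keneshlou and Tanturri \cite{KT}, who verify it by computer. Linear systems on intersections of four quadrics are used to produce rational curves in moduli in \cite{BV, FV}. On a general heptagonal curve, the three bundles containing the pencil were already counted in the proof of \cite[Theorem 1.7]{FJP}, by an excess intersection formula. Proposition \ref{prop:quadrics} follows the extension method of Green and Lazarsfeld \cite{GL}, and the use of the base point free pencil trick in \S\ref{sec:sheaves} is Mukai's \cite{Mu1}. The strategy of \S\ref{sec:prym} is that of \cite[\S 8]{FJP}. What we add is that the three bundles come from $Y$, and so can be followed along a complete family.

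We work over $\CC$, and divisor classes have rational coefficients. References to \cite{FJP} are to the arXiv version.

\section{A net of heptagonal curves on a canonical surface}\label{sec:surface}

\subsection{Curves of genus $10$ in $\PP^6$}
Let $R$ be a general curve of genus $10$. By the Brill-Noether Theorem it has finitely many $\mathfrak g^1_6$, and no $\mathfrak g^1_5$, $\mathfrak g^2_8$ or $\mathfrak g^3_9$. By \cite[Theorem 1.1]{Te}, on a general curve the map $\mu_E$ is injective for every semistable rank $2$ bundle $E$ with canonical determinant. For a stable $E$ on $R$ the target of $\mu_E$ has dimension $27<\binom{8}{2}$. Hence
\begin{equation}\label{eq:none}
\text{no stable rank $2$ bundle on $R$ with determinant $\omega_R$ has $h^0\geq 7$.}
\end{equation}

Fix general points $z_1,z_2\in R$ and an \emph{arbitrary} point $z_3\in R$. Set
\[
Z:=z_1+z_2+z_3,\qquad H_R:=\omega_R(-Z),\qquad W:=H^0(R,H_R)\cong\CC^7.
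\]
No divisor of a $\mathfrak g^1_6$ contains $z_1+z_2$. Thus for an effective divisor $D$ of degree $d$ with $2\leq d\leq 6$ we have $2h^0(\OO_R(Z+D))\leq d$, and by Riemann-Roch
\begin{equation}\label{eq:six}
h^0\bigl(\OO_R(Z+D)\bigr)+h^0\bigl(H_R(-D)\bigr)\leq 6.
\end{equation}
The case $d=2$ shows that $H_R$ embeds $R$ in $\PP^6$, as a curve of degree $15$.

\begin{proposition}\label{prop:quadrics}
The space of quadrics containing $R$ has dimension $7$ and generates $\cI_{R/\PP^6}(2)$.
\end{proposition}

\begin{proof}
Let $P$ be either the zero divisor or a point of $R$. A nonzero $e\in H^0(H_R^{\otimes2}(-2P))^\vee$ defines a nonsplit extension
\[
0\longrightarrow\OO_R(Z+P)\longrightarrow E\longrightarrow H_R(-P)\longrightarrow0,
\]
whose coboundary is the symmetric form $\bar e(u,v):=e(uv)$ on $H^0(H_R(-P))$. Therefore $h^0(E)=8-\deg P-\rk\bar e$. Suppose $h^0(E)\geq7$. By \eqref{eq:none}, $E$ has a line subbundle of degree at least $9$. It is of the form $H_R(-D)$ with $D\geq P$, $D\neq P$ and $\deg D\leq6$, and the quotient is $\OO_R(Z+D)$. By \eqref{eq:six}, $D$ is a point. Hence $P=0$, and $e$ vanishes on $H^0(H_R^{\otimes2}(-D))$, that is, $e$ is evaluation at $D$.

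For $P=0$ this says that $\bar e$ is never zero, and has rank one only if $e$ is evaluation at a point of $R$. So $\Sym^2W\to H^0(H_R^{\otimes2})$ is onto, with kernel of dimension $28-21=7$, and these quadrics cut out $R$ as a set. For a point $P$ it says that $\Sym^2H^0(H_R(-P))\to H^0(H_R^{\otimes2}(-2P))$ is onto. The quadrics containing $R$ and singular at $P$ thus form a space of dimension $21-19=2$, so the differentials of the seven quadrics span the $5$-dimensional conormal space of $R$ at $P$.
\end{proof}

\subsection{The residual curves}
Four general quadrics containing $R$ cut out a smooth surface. Away from $R$ this is Bertini's Theorem. Along $R$, four general sections of the globally generated rank $5$ bundle $N_{R/\PP^6}^\vee(2)$ are everywhere independent, dependence being a condition of codimension $2$.

Let $Y$ be any smooth complete intersection of four quadrics containing $R$, with hyperplane class $H$. Then $K_Y=H$, $h^1(\OO_Y)=0$ and $\chi(\OO_Y)=8$. By adjunction $\OO_R(R)\cong\OO_R(Z)$. For $X\in|2H-R|$ we find
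\[
H^2=16,\quad H\cdot R=15,\quad R^2=3,\quad H\cdot X=17,\quad X^2=7,\quad p_a(X)=13.
\]
We set $A:=\OO_X(X)$ and $L:=\OO_X(H)$, so that $\omega_X\cong A\otimes L$ and $\chi(L)=-\chi(A)=5$.

\begin{proposition}\label{prop:net}
The system $|R|$ is a pencil with base scheme $Z$, the system $|2H-R|$ is a base point free net, and $H^1(\OO_Y(R))=H^1(\OO_Y(X))=0$. For every integral member $X$ of the net:
\begin{enumerate}
\item[(i)] $H^0(X,L)=W$, and $|A|$ is a base point free pencil;
\item[(ii)] the map $\Sym^2W\to H^0(X,L^{\otimes2})$ is onto, with $6$-dimensional kernel;
\item[(iii)] the quadrics containing $X$ cut out the set $X\cup Z$, and away from $X$ they cut out $Z$ as a scheme.
\end{enumerate}
\end{proposition}

\begin{proof}
The claim on $|R|$ follows from $0\to\OO_Y\to\OO_Y(R)\to\OO_R(Z)\to0$, and that on $|2H-R|$ from Proposition \ref{prop:quadrics}. Riemann-Roch gives $\chi(\OO_Y(R))=2$ and $\chi(\OO_Y(X))=3$. The class $H-R$ is not effective as $R$ spans $\PP^6$, and $H-X$ has negative degree. So $H^2$ vanishes for both line bundles, hence so does $H^1$.

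By duality $H^1(\OO_Y(H-X))=0$, which gives (i). Parts (ii) and (iii) follow by taking sections in $0\to\OO_Y(R)\to\OO_Y(2H)\to L^{\otimes2}\to0$.
\end{proof}

\begin{proposition}\label{prop:integral}
If the four quadrics defining $Y$ are general, only finitely many members of $|2H-R|$ are not integral. In particular, a general pencil $B\subseteq|2H-R|$ consists of integral curves.
\end{proposition}

\begin{proof}
We first show that the degree $7$ map $f\colon Y\to\PP^2$ given by the net is finite. Let $\mathbf P$ be the blow-up of $\PP^6$ along $R$, with exceptional divisor $\mathbf E$. The seven quadrics define a morphism $\Phi\colon\mathbf P\to\PP^6$, and $f$ is its restriction over a general plane. In particular $\Phi$ is generically finite. If $f$ contracts a curve, then $\Phi$ has positive dimensional fibres over a locus of dimension $4$, so it contracts a prime divisor $\Gamma$ onto a fourfold. Then $\Gamma_{|Y}$ is a nonzero effective divisor contracted by $f$. As $\Pic(\mathbf P)$ is generated by $H$ and $\mathbf E$, and $\mathbf E_{|Y}=R$, we have $\Gamma_{|Y}\equiv aH+bX$ with $a,b\in\mathbb Z$. From $0=X\cdot\Gamma_{|Y}=17a+7b$ we see that $\Gamma_{|Y}$ is an integer multiple of $17X-7H$, so it has degree at least $177$. But $\Gamma$ is a component of the ramification divisor of $\Phi$, whose class $7H-3\mathbf E$ has degree $67$ on $Y$. This is a contradiction.

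Since $Y$ is regular, the non-integral members of the net are covered by finitely many addition maps $|C_1|\times|C_2|\to|2H-R|$, with $C_1,C_2$ nonzero and effective. These maps are finite, and by Bertini's Theorem not surjective, so $\dim|C_1|+\dim|C_2|\leq1$. If, say, $\dim|C_1|=1$, then $C_2$ lies in the base locus of a pencil in the net. That base locus is a fibre of $f$, which is finite. So both dimensions are zero.
\end{proof}

\section{Rank two sheaves on the curves of the net}\label{sec:sheaves}

Since $B$ has singular members, we must allow torsion free sheaves. On an integral Gorenstein curve $X$ we write $F^*:=\mathcal{H}om(F,\omega_X)$. This is an exact involution on torsion free sheaves, and $h^i(F^*)=h^{1-i}(F)$.

\begin{definition}
For an integral Gorenstein curve $X$ of arithmetic genus $13$, let $\Sigma(X)$ be the set of isomorphism classes of semistable torsion free sheaves $E$ of rank $2$ with
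\[
\chi(E)=0,\qquad \Hom\bigl(\textstyle\bigwedge^2E,\omega_X\bigr)\neq0,\qquad h^0(E)\geq8.
\]
\end{definition}

For a vector bundle, the first two conditions mean that $\det E\cong\omega_X$. In general they give an injection $E\to E^*$, which is an isomorphism because both sides have $\chi=0$. As the form is alternating, every exact sequence $0\to N\to E\to M\to0$ with $N$ and $M$ torsion free of rank one has $N\cong M^*$. Therefore
\begin{equation}\label{eq:sub}
h^0(E)\leq h^0(M)+h^1(M)=h^0(N)+h^1(N).
\end{equation}

For the rest of this section, $Y$ is any smooth intersection of four quadrics containing $R$, and $X\in|2H-R|$ is integral. For $p\in Y$ we denote by $\fm_p\subseteq\OO_Y$ its ideal sheaf and by $W_p\subseteq W$ the space of linear forms vanishing at $p$. By Proposition \ref{prop:net},
\begin{equation}\label{eq:h1}
h^1\bigl(Y,\fm_p(R)\bigr)=1\ \text{ if }p\in Z,\qquad h^1\bigl(Y,\fm_p(R)\bigr)=0\ \text{ if }p\notin Z.
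\end{equation}

Let $z\in Z$. Since $\Ext^1(\fm_z(H),\OO_Y(X))\cong H^1(\fm_z(R))^\vee$, there is a nonsplit extension
\begin{equation}\label{eq:serre}
0\longrightarrow\OO_Y(X)\longrightarrow\cE_z\longrightarrow\fm_z(H)\longrightarrow0.
\end{equation}
It does not split locally at $z$, because $H^1(\OO_Y(X-H))\cong H^1(\OO_Y(R))^\vee=0$. Hence $\cE_z$ is locally free. Its restriction $E_z:=\cE_{z|X}$ has determinant $\omega_X$.

\begin{theorem}\label{thm:list}
The assignment $z\mapsto E_z$ is a bijection from the support of $Z$ to $\Sigma(X)$. Each $E_z$ is stable, with $h^0(E_z)=8$ and $\dim\Hom(A,E_z)=1$.
\end{theorem}

We begin by excluding special secant spaces.

\begin{lemma}\label{lem:secant}
If $M\subseteq L$ is a subsheaf of colength $d\leq5$ with $h^0(M)+h^1(M)\geq8$, then $d\leq1$.
\end{lemma}

\begin{proof}
Write $M=\cI_{D/X}\otimes L$, where $D$ spans a $\PP^{r-1}$. Then $h^0(M)=7-r$ and $\chi(M)=5-d$, so the hypothesis reads $d\geq2r-1$. If $d\geq2$, then $r\in\{2,3\}$. By Proposition \ref{prop:net}(iii), the quadrics containing $X$ cut out a finite scheme on the line or plane spanned by $D$. B\'ezout's Theorem gives $d\leq2^{r-1}=2r-2$, a contradiction.
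\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
\emph{Step 1: Every $E\in\Sigma(X)$ contains $A$.} Riemann-Roch and $E\cong E^*$ give $h^0(E\otimes A)=14+h^0(E\otimes A^\vee)$. The sequence $0\to E\otimes A^\vee\to E^{\oplus2}\to E\otimes A\to0$ then shows that $16\leq 14+2h^0(E\otimes A^\vee)$. So $\Hom(A,E)\neq0$.

\smallskip

\emph{Step 2: Uniqueness.} Let $E\in\Sigma(X)$ and $0\neq s\in\Hom(A,E)$. Pairing with $s$ gives a map $q_s\colon E\to L$. We claim that $h^0(E)=8$, that $q_s(H^0(E))=W_z$ for some $z\in Z$, and that $z$ determines the pair $(E,q_s)$ up to isomorphism.

The image $M$ of $q_s$ has $\chi(M)\geq0$ by semistability, so it has colength $d\leq5$ in $L$. By \eqref{eq:sub} and Lemma \ref{lem:secant}, $d\leq1$. The class $e$ of the extension $0\to M^*\to E\to M\to0$ is nonzero, since $\chi(M)>0$.

Suppose $d=0$. Then $e\in H^0(L^{\otimes2})^\vee$, and $h^0(E)=9-\rk\bar e$, where $\bar e(u,v)=e(uv)$ for $u,v\in W$. By Proposition \ref{prop:net}(ii) and (iii), $\bar e$ has rank exactly one and is evaluation at a point $z\in X\cup Z$. If $z\in X$, then $e$ maps to zero in $\Ext^1(\cI_{z/X}\otimes L,A)=H^0(\cI_{z/X}\otimes L^{\otimes2})^\vee$, so $\cI_{z/X}\otimes L$ lifts to $E$ and destabilizes it. Thus $z\in Z\smallsetminus X$. This point determines $e$ up to a scalar, and $q_s(H^0(E))=\Ker\bar e=W_z$.

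Suppose $d=1$, so that $M=\cI_{z/X}\otimes L$ for a possibly singular point $z\in X$. Now $H^0(M)=W_z$ and $h^0(M^*)=2$. Hence $h^0(E)=8$ and all sections of $M$ lift to $E$. The higher Tor sheaves of $M$ with itself have finite support, so duality gives
\[
\Ext^1(M,M^*)\cong\Ext^1(M\otimes^{\mathbf L}M,\omega_X)\cong H^0(M\otimes M)^\vee,
\]
and the lifting of sections means that $e$ vanishes on the image of $W_z\otimes W_z$. Split $M\otimes M$ as $\bigwedge^2M\oplus\Sym^2M$, and use the presentation $M=\fm_z(H)/\OO_Y(H-X)$. The sheaf $\bigwedge^2M$ is a quotient of $\bigwedge^2\fm_z\cong\CC_z$, and $W_z$ generates $M$. So $\bigwedge^2W_z$ maps onto $H^0(\bigwedge^2M)$. Since $\Sym^2\fm_z=\fm_z^2$, the other summand sits in an exact sequence
\[
0\longrightarrow\fm_z(R)\longrightarrow\fm_z^2(2H)\longrightarrow\Sym^2M\longrightarrow0.
\]
Every section of $\fm_z^2(2H)$ comes from a quadric, which can be made singular at $z$ by subtracting a combination of the four equations of $Y$. That is, $\Sym^2W_z$ maps onto $H^0(\fm_z^2(2H))$. Consequently the cokernel of $W_z\otimes W_z\to H^0(M\otimes M)$ embeds in $H^1(\fm_z(R))$. By \eqref{eq:h1}, $z\in Z\cap X$ and $e$ is unique up to a scalar. This proves the claim.

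\smallskip

\emph{Step 3: Existence.} Restricting \eqref{eq:serre} gives maps $s\colon A\to E_z$ and $q_s\colon E_z\to L$, and the image of $q_s$ has colength at most one. Since $H^1(\OO_Y(X))=0$, we have $q_s(H^0(E_z))\supseteq W_z$, hence $h^0(E_z)\geq2+6$.

Suppose $E_z$ is not stable, and let $N\subseteq E_z$ be a saturated rank one subsheaf with $\chi(N)\geq0$. As $\chi(\Ker q_s)<0$, the map $q_s$ embeds $N$ in $L$, with colength $d=5-\chi(N)$. By \eqref{eq:sub} and Lemma \ref{lem:secant}, $d\leq1$. Likewise $A$ embeds in $E_z/N$, with the same colength $d$. The kernel $\cF$ of $\cE_z\to E_z/N$ is locally free on $Y$, since $E_z/N$ has depth one. By the snake lemma it is an extension
\[
0\longrightarrow\OO_Y\longrightarrow\cF\longrightarrow\cI_{\xi/Y}(H)\longrightarrow0,
\]
where $\xi$ has length $d+1\in\{1,2\}$. The class of this extension lies in $H^1(\cI_{\xi/Y}(2H))^\vee=0$. So it splits and $\cF$ is not locally free, a contradiction. Thus $E_z$ is stable and belongs to $\Sigma(X)$, and Step 2 attaches the point $z$ to $(E_z,s)$.

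\smallskip

\emph{Step 4: Conclusion.} By Steps 1--3, every $E\in\Sigma(X)$ is one of the $E_z$. The assignment $s\mapsto q_s(H^0(E))$ is a morphism from the projective space $\PP\Hom(A,E)$ to $\PP^6$ with finite image, so it is constant. Hence $E$ determines $z$. By Step 2, any two of the maps $q_s$ then differ by an automorphism of $E$, which is a scalar by stability. So $\dim\Hom(A,E)=1$.
\end{proof}

\begin{proposition}\label{prop:petri}
If $z$ is a reduced point of $Z$ and $z\notin X$, then $\mu_{E_z}$ is an isomorphism.
\end{proposition}

\begin{proof}
Source and target have dimension $36$. Set $U:=H^0(A)$ and $V:=H^0(E_z)$, so that $V/U=W_z$, and let $\rho\in\Ker\mu_{E_z}$. The image of $\rho$ in $\Sym^2W_z$ is a quadric containing $X$ and singular at $z$. The six quadrics containing $X$ cut out the reduced point $z$ locally, so their differentials at $z$ are independent, and this image is zero. Thus $\rho$ lifts to the kernel of
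\[
U\otimes V\longrightarrow H^0(A\otimes E_z)\subseteq H^0(\Sym^2E_z).
\]
By the base point free pencil trick this kernel is isomorphic to $\Hom(A,E_z)\cong\CC$. It therefore equals $\bigwedge^2U$, which maps to zero in $\Sym^2V$.
\end{proof}

\section{The slope of the non-abelian Brill-Noether divisor}\label{sec:slope}

Let $\fM$ be the stack of integral projective curves of arithmetic genus $13$ with planar singularities. Working on $\fM$ spares us from checking that the curves in $B$ are nodal. We recall some standard deformation theory, see \cite{DH}. Such curves are unobstructed and their singularities deform independently. Moreover, the discriminant in the versal deformation of a planar singularity is a hypersurface whose general point corresponds to a single node. Hence $\fM$ is smooth and irreducible, and the smooth and $1$-nodal curves form an open substack whose complement has codimension at least $2$.

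On $\fM$ we have the Hodge class $\lambda$ and the class $\kappa=\pi_*(c_1^2(\omega_\pi))$, where $\pi$ is the universal curve. By Mumford's formula, the irreducible divisor of singular curves has class $\delta_0=12\lambda-\kappa$. If the closure in $\mm_{13}$ of a divisor on $\cM_{13}$ has class $a\lambda-\sum b_i\delta_i$, then its closure in $\fM$ has class $a\lambda-b_0\delta_0$, since this holds away from codimension $2$.

\begin{proposition}\label{prop:cover}
The curves $X$ for which $\Sigma(X)$ is a finite set of stable vector bundles with $h^0=8$ form an open substack $\fM^\sharp\subseteq\fM$. The sets $\Sigma(X)$ are the fibres of a finite flat morphism $\vartheta\colon\fS\to\fM^\sharp$, whose ramification scheme is defined by $\det\mu_E=0$.
\end{proposition}

\begin{proof}
Consider a family of curves in $\fM$ over a scheme $T$ of finite type. By \cite[Theorem 1.21]{Si}, semistable sheaves of rank $2$ with $\chi=0$ on its fibres have a moduli space which is projective over $T$, and is a good quotient of an open subset of a Quot scheme. On that open subset, the conditions $h^0(E)\geq8$ and $H^1(\bigwedge^2E)\neq0$ defining $\Sigma(X)$ are closed and invariant. So are the conditions that $E$ is not stable, that $E$ is not locally free, and that $h^0(E)\geq9$. A good quotient maps closed invariant sets to closed sets. It follows that $\fM^\sharp$ is open, and that over it the sets $\Sigma(X)$ form a proper, hence finite, family.

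This family lies in the relative moduli space of stable bundles with canonical determinant, which is smooth over $T$ of relative dimension $36$. \'Etale locally there is a universal bundle $\mathfrak E$, and we give $\fS$ the scheme structure defined by the Fitting ideal of $R^1\pi_*\mathfrak E$ for the condition $h^1\geq8$. This is compatible with base change. We recall its Lagrangian description \cite{BF, Mu2}. Let $\Delta$ be a relative effective divisor of large degree in the smooth locus of the fibres. Residues define a symplectic form on $\pi_*(\mathfrak E(\Delta)/\mathfrak E(-\Delta))$, for which $\pi_*\mathfrak E(\Delta)$ and $\pi_*(\mathfrak E/\mathfrak E(-\Delta))$ are Lagrangian subbundles meeting fibrewise in $H^0(E)$. So near a point with $h^0(E)=8$, the scheme $\fS$ is defined by the $36$ entries of a symmetric $8\times8$ matrix, and their relative Jacobian matrix is the transpose of $\mu_E$. Finally, a quasi-finite $T$-scheme cut out by $36$ equations in a smooth $T$-scheme of relative dimension $36$ is flat.
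\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:list}, every integral curve $X\in|2H-R|$ lies in $\fM^\sharp$. Take $Z$ reduced and $X$ disjoint from $Z$. By Proposition \ref{prop:petri}, the fibre $\vartheta^{-1}([X])$ consists of three reduced points. Since $\fM^\sharp$ is irreducible, $\vartheta$ has degree $3$ and is generically \'etale. This proves the first assertion.

Next take $z_3=z_1$ and $X$ smooth. Then $\vartheta^{-1}([X])$ has two points. The branch locus of a finite flat, generically \'etale map is a divisor, so $\MP_{13}\neq\emptyset$.

Finally take $Z$ reduced and $Y$ general, and let $B$ be the pencil of Proposition \ref{prop:integral}. Its total space is the blow-up of $Y$ at $7$ points, so
\[
B\cdot\lambda=\chi(\OO_Y)+12=20,\qquad B\cdot\kappa=(K_Y^2-7)+8\cdot12=105,\qquad B\cdot\delta_0=135.
\]
By Theorem \ref{thm:list}, every curve in $B$ has three distinct preimages under the flat degree $3$ map $\vartheta$. So $B$ maps to the open substack of $\fM^\sharp$ over which $\vartheta$ is \'etale. This open substack is disjoint from $\MP_{13}$, hence from its closure in $\fM$.

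Let $D$ be a nonzero effective divisor supported on $\MP_{13}$, and write $[\overline D]=a\lambda-\sum b_i\delta_i$ on $\mm_{13}$. As for any such closure, $a>0$, see \cite{HMo}. We have shown that
\begin{equation}\label{eq:slope}
20a-135b_0=0,
\end{equation}
that is, $a/b_0=\frac{27}{4}$. By \cite[Theorem 1.1]{FP}, the closure of any effective divisor on $\cM_{13}$ satisfies $b_1\geq12b_0-a$ and $b_i\geq(6i+18)b_0-(i+1)a$ for $2\leq i\leq6$. In our case this gives $b_i\geq b_0$ for all $i$, so $s(\overline D)=\frac{27}{4}$.
\end{proof}

\section{The class of the non-abelian Brill-Noether divisor}\label{sec:class}

To pass from the slope to the class, we let $z_3$ move along $R$ and watch it collide with $z_1$ and $z_2$. Let $G\to R$ be the bundle whose fibre over $z_3$ is the Grassmannian $G(5,7)$ of $5$-dimensional spaces of quadrics containing the corresponding model $R\subseteq\PP^6$. Let $G^\circ\subseteq G$ be the open set of spaces which cut out $R+X$, with $X$ integral, on a smooth intersection of four of their members. By Proposition \ref{prop:integral}, $G^\circ$ contains a line in each Grassmannian, so $G\smallsetminus G^\circ$ has codimension at least $2$.

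A general complete intersection curve $T\subseteq G$ is therefore smooth and contained in $G^\circ$, and it meets the fibres over $z_1$ and $z_2$ transversally at general points. Let $n>0$ be its degree over $R$. The residual curves form a family $\pi\colon\cX\to T$, which by Theorem \ref{thm:list} defines a map $T\to\fM^\sharp$. We denote by $\cZ\subseteq R\times T$ the sum of $\{z_1\}\times T$, $\{z_2\}\times T$ and the graph of $T\to R$.

\begin{proposition}\label{prop:T1}
One has $T\cdot(27\lambda-4\delta_0)=2n$.
\end{proposition}

\begin{proof}
We write $\pi$ for all projections to $T$. On $R\times T$ set $\cH:=\omega_R(-\cZ)$. Then $\cH^2=-50n$ and $\cH\cdot\omega_R=-18n$, so $\deg R\pi_*\cH^{\otimes k}=(9k-25k^2)n$. Since $R^1\pi_*\cH\cong\OO_T$, the rank $7$ bundle $\cW:=\pi_*\cH$ has degree $w=-16n$. The bundle of quadrics $\cQ:=\Ker\{\Sym^2\cW\to\pi_*\cH^{\otimes2}\}$ has degree $8w+82n=-46n$.

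Let $\Lambda\subseteq\cQ$ be the tautological rank $5$ subbundle and $\ell$ its degree. It cuts out the complete intersection $\cC=(R\times T)\cup\cX$ in $\operatorname{Proj}\Sym\cW$. By adjunction $\omega_{\cC/T}=\OO_{\cC}(3)\otimes\tau$, where $\tau:=\det\cW\otimes\det\Lambda^\vee$, and by linkage
\[
\omega_{\cX/T}\cong\cI_{R\times T/\cC}(3)\otimes\tau.
\]
The Hodge bundle is thus the twist by $\tau$ of the rank $13$ kernel of the surjection $\Sym^3\cW/(\Lambda\otimes\cW)\to\pi_*\cH^{\otimes3}$. This gives
\[
T\cdot\lambda=36w-(7\ell+5w)+198n+13(w-\ell)=-506n-20\ell.
\]

Put $\cL:=\OO_\cX(1)$ and $\cA:=\omega_{\cX/T}\otimes\cL^\vee$. The rank $2$ bundle $\cU:=\pi_*\cA=(\cQ/\Lambda)\otimes\tau$ has degree $u=-78n-3\ell$. We obtain
\begin{align*}
\cA^2&=7u=-546n-21\ell,\\
\cA\cdot\cL&=2(T\cdot\lambda-w-u)=-824n-34\ell,\\
\cL^2&=32w-16\ell-\cH^2=-462n-16\ell.
\end{align*}
The first line holds because $\cA$ is a quotient of $\pi^*\cU$, which has $c_2=0$. The second is Riemann-Roch for $\cL$, with $\pi_*\cL=\cW$ and $R^1\pi_*\cL=\cU^\vee$. The third follows from $[\cC]=c_5(\Lambda^\vee(2))$. Hence $T\cdot\kappa=(\cA+\cL)^2=-2656n-105\ell$, and the class $27\lambda-4\delta_0=4\kappa-21\lambda$ has degree $2n$ on $T$.
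\end{proof}

Let $\MP^\sharp$ be the divisor on $\fM^\sharp$ defined by the norm of $\det\mu_E$ under $\vartheta$.

\begin{proposition}\label{prop:T2}
One has $T\cdot\MP^\sharp=4n$.
\end{proposition}

\begin{proof}
The number in question is the length of the ramification scheme of the pulled back cover $\fS_T\to T$. By Theorem \ref{thm:list} this cover is \'etale except over the $2n$ points of $T$ lying over $z_1$ or $z_2$. We work near such a point, where $\cX$ is disjoint from $\cZ$. Evaluation of quadrics along $\cZ$ gives a map $\pi_*\cL^{\otimes2}\to\pi_*\OO_\cZ(2)$, that is, a family of extensions $0\to A\to E_z\to L\to0$ parametrized by the reduced curve $\cZ$. It induces a bijective $T$-morphism $j\colon\cZ\to\fS_T$.

Suppose a tangent vector to the fibre $Z$ induces the trivial deformation of $E_z$. Since $\Hom(A,E_z)=\CC$, the subbundle $A\subseteq E_z$ stays constant, so the extension class changes only by a scalar. The vector is then killed by the differential of the Veronese embedding of $\PP^6$, so it is zero. Thus $j$ is a closed immersion between flat covers of degree $3$, hence an isomorphism. At its singular point, $\cZ$ has equation $x(x-t)=0$, with $t$ a coordinate on $T$. The ramification scheme $2x-t=0$ has length $2$.
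\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
A prime divisor on $\fM$ disjoint from $B$ is not the boundary, because $B\cdot\delta_0\neq0$. As in \eqref{eq:slope}, its class is a positive multiple of $27\lambda-4\delta_0$, so it meets $T$ by Proposition \ref{prop:T1}. Since $B$ and $T$ both map to $\fM^\sharp$, the complement of $\fM^\sharp$ has codimension at least $2$. Furthermore $\MP^\sharp$ is disjoint from $B$, so it is the closure of $\MP_{13}$ in $\fM^\sharp$ and has class $m(27\lambda-4\delta_0)$ for some $m$. Propositions \ref{prop:T1} and \ref{prop:T2} give $m=2$.
\end{proof}

\section{The universal theta divisor on $\rr_{13}$}\label{sec:prym}

We now redo the calculation of \cite[\S\S 7--8]{FJP} with the corrected input. Let $\mathfrak E$ be the universal bundle, normalized by $\det\mathfrak E\cong\omega_\pi$. It exists on a $\mathbb Z/2$-gerbe over $\fS$, which suffices to define the rational class $\gamma:=\pi_*c_2(\mathfrak E)$. For a bundle $\cF$ on the universal curve, Grothendieck-Riemann-Roch reads
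\begin{equation}\label{eq:grr}
c_1(R\pi_*\cF)=\rk(\cF)\lambda+\pi_*\Bigl(\mathrm{ch}_2(\cF)-\tfrac12c_1(\cF)\,c_1(\omega_\pi)\Bigr).
\end{equation}
Together with $R^1\pi_*\mathfrak E\cong(\pi_*\mathfrak E)^\vee$, it gives $c_1(\pi_*\mathfrak E)=\lambda-\frac\gamma2$ and $c_1(\pi_*\Sym^2\mathfrak E)=15\lambda-\delta_0-4\gamma$. Hence the divisor $\det\mu_E=0$ on $\fS$ has class $6\lambda-\delta_0+\frac\gamma2$, and Theorem \ref{thm:class} yields
\begin{equation}\label{eq:gamma}
\vartheta_*(\gamma)=72\lambda-10\delta_0.
\end{equation}
This replaces \cite[Proposition 7.7]{FJP}.

\begin{remark}
The pencil $B$ gives a check on \eqref{eq:gamma}. On its total space, with fibre class $F$, one has $\omega_\pi=H+X+F$. Each of the three sections of $\vartheta$ over $B$ therefore has $\gamma$-degree $c_2\bigl(\cE_z(\frac12F)\bigr)=18+12=30$, and indeed $3\cdot30=72\cdot20-10\cdot135$.
\end{remark}

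\begin{proposition}\label{prop:theta}
If $X$ is a general curve of genus $13$, then $H^0(X,E\otimes\eta)=0$ for all $E\in SU_X(2,\omega,8)$ and all $\eta\in\Pic^0(X)$ of order $2$.
\end{proposition}

\begin{proof}
For a semistable rank $2$ bundle with $\chi=0$, the locus $\Theta_E=\{\xi\in\Pic^0(X):H^0(E\otimes\xi)\neq0\}$ is a divisor of class $2\theta$, by \cite{Ra}. The sections of $\OO(\Theta_E)$ vanishing at all $2$-torsion points form a subspace invariant under the theta group. This group acts irreducibly and $|\Theta_E|$ is base point free, so the subspace is zero. Thus some $2$-torsion point, necessarily nontrivial, lies outside $\Theta_E$.

The fundamental group of a dense open subset of $\cM_{13}$ acts on the $2$-torsion through the perfect group $\mathrm{Sp}_{26}(\mathbb F_2)$. The subgroup fixing each of the three bundles is normal with solvable quotient, so it still surjects onto $\mathrm{Sp}_{26}(\mathbb F_2)$. It is therefore transitive on points of order $2$, and the vanishing holds for all $\eta$.
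\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
We use the following results of \cite[\S1, Theorems 0.2 and 6.1]{FL}. The class $\delta_0$ pulls back to $\delta_0'+\delta_0''+2\delta_0^{\ram}$ on $\rr_{13}$. Over smooth and irreducible $1$-nodal curves, the universal Prym bundle $\cP$ satisfies $\pi_*(c_1^2(\cP))=-\frac12\delta_0^{\ram}$. The canonical class is $13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^{\ram}-\cdots$, where the remaining boundary classes are subtracted with coefficient at most $3$, and $\rr_{13}$ is of general type if this class is big. Finally, there is an effective $\mathbb Q$-divisor $D_{13:2}$ of class $19\lambda-3(\delta_0'+\delta_0'')-\frac{13}{4}\delta_0^{\ram}-\cdots$.

Over the smooth and $1$-nodal curves in $\fM^\sharp$, consider the canonical section of $\det R\pi_*(\mathfrak E\otimes\cP)^{-1}$. By Proposition \ref{prop:theta}, its norm under $\vartheta$ defines an effective divisor $\Theta$. By \eqref{eq:grr} and \eqref{eq:gamma},
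\[
[\Theta]=\vartheta_*\Bigl(\gamma-2\lambda+\tfrac12\delta_0^{\ram}\Bigr)=66\lambda-10(\delta_0'+\delta_0'')-\tfrac{37}{2}\delta_0^{\ram}.
\]
On the same open set we then have
\[
\tfrac{5}{46}[\Theta]+\tfrac{7}{23}[D_{13:2}]=\tfrac{298}{23}\lambda-2(\delta_0'+\delta_0'')-3\delta_0^{\ram}.
\]
Discard any boundary components of this divisor, which only increases the coefficients $2,2,3$, and take the closure in $\rr_{13}$. For $1\leq i\leq6$, each boundary divisor over $\Delta_i$ is swept out by lifts of pencils of genus $i$ curves on $K3$ surfaces \cite[Propositions 1.8 and 1.9]{FL}. Intersecting with these curves shows that the corresponding coefficients of the closure are at least
\[
\frac{2\,(2^{2i-1}-1)+3\cdot2^{2i-2}}{2^{2i}-1}\,(6i+18)-\frac{298}{23}\,(i+1)>3.
\]
Hence $K_{\rr_{13}}-\frac1{23}\lambda$ is effective. Since $\lambda$ is big, so is $K_{\rr_{13}}$.
\end{proof}

\end{document}
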